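# Integrability and nonintegrability of multi-chain electron systems with correlated hopping of arbitrary range

Claude

*Autonomous unpublished manuscript*

**Abstract.** We decide the integrability of translation invariant Hubbard chains whose hopping carries density dependent phases of any finite range and any degree in the densities. Either the model is a finite-range unitary transform of Kundu's twisted Hubbard chain, and has commuting transfer matrices, or its only number-conserving local conserved operators are combinations of the identity, the Hamiltonian and the particle numbers. The deciding quantity is the flux of the phases through the plaquettes of configuration space. The nonintegrability theorem holds for any number of coupled chains and any finite-range density interaction, apart from one explicit resonant coupling. It is proved by scattering a particle of large complex momentum off the others.

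*PACS*: 02.30.Ik, 71.10.Fd, 71.10.Pm

*Keywords*: Quantum integrable systems, Local conserved operators, Gauge and twisting transformations, Correlated hopping electron and spin models

## 1. Introduction

Solvable chains such as the XXZ and Hubbard models are among the few correlated systems that can be studied without approximation. Their number can be enlarged by giving each hop a phase that depends on the positions of the other particles. Schulz and Shastry [1] solved such models by removing the phases with a unitary transformation. Osterloh, Amico and Eckern [2] found the closedness conditions under which this is possible for general many-body phases. Kundu [3, 4] asked which of the models are quantum integrable. By twisting and gauging solutions of the Yang–Baxter equation he obtained Lax operators when the phases are closed and linear in the densities on the two sites of the hop. He left the remaining solvable models open.

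These works do not show that the other models are nonintegrable. It is argued in [2] that non-removable phases obstruct the coordinate Bethe ansatz, but this does not exclude conserved operators. Rigorous exclusions began with Shiraishi [5], and Hokkyo [6] reduced the problem for many chains to a three-site test. His test requires an injective nearest-neighbour interaction. For long-range phases this generally fails after sites are grouped, because the outer sites enter only through their densities. Certain three-site models are treated in [7]. Sanatani, Shiraishi and Ishii [8] have shown that the Reshetikhin condition is equivalent to the Yang–Baxter equation for nearest-neighbour chains, but that condition tests one particular operator.

Our aim is to settle both directions for translation invariant phases of arbitrary finite range. We show that every closed phase reduces to Kundu's twist by a finite-range unitary. Our main result is the converse: apart from one explicit resonance, a single higher conserved operator forces the phases to be closed.

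The idea that higher charges constrain the scattering of a fast particle comes from the factorization arguments of Shankar, Witten and Parke [9]. Our formal wave is modelled on the Baker–Akhiezer function of commuting difference operators [10]. We use no result from these works.

Sect. 2 defines the models and their conserved operators. Sect. 3 treats the gauge and twisting transformations. Sect. 4 derives the scattering constraint, and Sect. 5 uses it to remove the flux. Sect. 6 gives the classification, and Sect. 7 concludes.

## 2. Correlated hopping models and conserved operators

We consider $M$ chains, counting spin directions as separate chains, with
$$
H=\sum_{j,a}\left(e^{iA_{j,a}}c^\dagger_{j+1,a}c_{j,a}+\text{h.c.}\right)+V. \tag{2.1}
$$
Here $A_{j,a}$ is a real function of the occupation numbers other than $n_{j,a}$ and $n_{j+1,a}$, and $V$ is a sum of real functions of occupation numbers. Both are translation invariant and of finite range, and otherwise arbitrary. The sign of the hopping is included in $A$.

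A *local conserved operator* is a sum $Q=\sum_jQ_j$ with $[H,Q]=0$, where $Q_j$ acts within a fixed distance of $j$ and conserves every particle number $N_a$. Translation invariance of $Q$ is not assumed.

We work on the infinite line with finitely many particles. This covers rings that are long compared with the ranges of $H$ and $Q$, since the normal-ordered terms of $[H,Q]$ are then the same as on the line. The Jordan–Wigner map preserves the locality of all these operators, so we treat the particles as hard-core bosons.

We subtract constants so that $H$ and $Q$ annihilate the vacuum, and remove the one-particle part of $V$. We remove the phase $\gamma_a$ of an isolated hop by a gauge transformation. Let $\rho$ exceed the ranges of $H$ and $Q$. On groups of particles more than $\rho$ apart, both operators then act as sums of their actions on each group.

### 2.1 Flux

A *sector* fixes all $N_a$. Label the particles of each chain from left to right, and let $x=(x_i)$ be their positions. Let $T_i$ be the term of (2.1) that takes $x$ to $x+e_i$; it vanishes if the step is blocked. Then
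$$
H=K+V+K^\dagger,\qquad K=\sum_iT_i .
$$
Two different steps allowed from $x$ span a *plaquette*, on which
$$
T_lT_i|x\rangle=\omega\,T_iT_l|x\rangle,\qquad |\omega|=1. \tag{2.2}
$$
The plaquette *carries flux* if $\omega\ne1$, and it *touches* the chains of $i$ and $l$. The model is *flat* if no plaquette carries flux. These are the closedness conditions of [2].

### 2.2 The one-particle part of a conserved operator

We repeatedly use an extremal argument. Write $\mathcal H$ for either $H$ or $K$.

**Lemma 1.** *Let $X(y,x)$ be a nonzero kernel between two sectors. Let $p$ be the leftmost particle of some chain in $x$, and let $\xi,\eta$ be two other coordinates of the pair $(y,x)$. Suppose $\xi+\eta-2x_p$ is bounded above on the support of $X$, with its maximum at $(y,x)$. Then $(\mathcal HX-X\mathcal H)(y,x-e_p)\neq0$.*

*Proof.* This element contains $X(y,x)$ times a phase. Every other term involves $X$ at a point where $\xi+\eta-2x_p$ is larger. ∎

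On a single particle of chain $a$, $Q$ is a banded matrix commuting with $T+T^{-1}$, where $T$ is the right shift. Its outermost diagonal is therefore constant. Subtracting it and repeating shows that the matrix is a Laurent polynomial $q_a(T)=\sum_lq_{a,l}T^l$.

The *order* $k$ of $Q$ is the largest $|l|$ that occurs on any chain, and we put $\kappa_a=q_{a,k}$. Write $|y-x|=\sum_i|y_i-x_i|$.

**Lemma 2.** *(i) $Q(y,x)=0$ whenever $|y-x|>k$. (ii) If all $q_a$ vanish, then $Q=0$.*

*Proof.* Put $d=k+1$ in case (i) and $d=0$ in case (ii). Suppose some element with $|y-x|\ge d$ is nonzero, and take a sector with the fewest particles in which this happens. It has at least two particles. By minimality and additivity, the coordinates of any such element contain no gap larger than $\rho$, so their diameter is bounded.

Let $D$ be the largest value of $|y-x|$ among these elements, and let $p$ be the leftmost particle of some chain. Let $X$ be the part of $Q$ with $|y-x|=D$ and $y_p\ge x_p$. Replacing $Q$ by $Q^\dagger$ if necessary, we have $X\neq0$. The element of $[H,X]$ supplied by Lemma 1 has total displacement $D+1$ and positive displacement of $p$. It therefore equals the same element of $[H,Q]=0$, a contradiction. ∎

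Applying (ii) to the difference of $Q$ and its translate shows that $Q$ is translation invariant.

Let $Q^+$ be the part of $Q$ with $\sum_i(y_i-x_i)=k$. By (i) it moves particles only to the right and satisfies
$$
[K,Q^+]=0 .
$$
Its one-particle part is $\kappa_aT^k$. The interaction $V$ has dropped out of this equation.

## 3. Gauge and twisting transformations

### 3.1 Two-particle data

Take one particle on each of two chains $a\neq b$, and put $r=x_a-x_b$. Let $V_{ab}(r)$ be their interaction energy. Two right steps cross the bond $(r,r+1)$ of the relative coordinate: the $a$-step from $r$ and the $b$-step from $r+1$. Let $\lambda_r$ be the product of their phases. For two particles on one chain, define $V_{aa}(r)$ and $\lambda_r$ in the same way, with $r\ge1$ their distance.

We call the bond *marked* if $\lambda_r\ne1$. The plaquette factors are $(\lambda_r/\lambda_{r-1})^{\pm1}$, and $\lambda_r=1$ for large $|r|$. Hence a two-particle sector is flat exactly when it has no marked bond.

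Consider conjugation by $e^{i\Theta}$, where $\Theta$ is a sum over pairs of a function of $r$ that is eventually constant in each direction. It preserves the class (2.1), locality, $\omega$, $V$ and the $q_a$. With it we can put the whole phase $\lambda_r$ on either of the two steps. We may also shift one chain relative to the others.

Two distinct chains $a,b$ form a *resonant pair* if they have exactly one marked bond $(s,s+1)$ and
$$
V_{ab}(s)V_{ab}(s+1)=|1-\lambda_s|^2,\qquad V_{ab}(r)=0\ \ (r\ne s,s+1),\qquad V_{aa}=V_{bb}=0 . \tag{3.1}
$$
An on-site interchain interaction is never resonant.

### 3.2 Flat models

In a flat model the phase accumulated along a path depends only on its endpoints. Indeed, plaquette moves reduce any loop to two right-moving paths with common endpoints, and such paths also differ by plaquette moves.

Order the sites $(j,a)$ lexicographically. Given $x$, carry the particles far to the right one at a time, beginning with the last, and leave them widely spaced in the same order. The accumulated phase $\Phi_0(x)$ has one term per particle, which depends only on nearby particles preceding it. So $\Phi_0$ is a translation invariant sum of finite-range terms.

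A step from $(j,a)$ to $(j+1,a)$ passes the particles at $(j,b)$ with $b>a$ and at $(j+1,b)$ with $b<a$. In the dispersed configuration these passages can be made one at a time. Each gives a two-particle phase $2\theta_{ab}$, and flatness lets us take $\theta_{ba}=-\theta_{ab}$. Path independence gives, modulo $2\pi$,
$$
A_{j,a}=2\sum_{b>a}\theta_{ab}n_{j,b}+2\sum_{b<a}\theta_{ab}n_{j+1,b}-\nabla\Phi_0 ,
$$
where $\nabla$ is the change under the step. Put $\Phi=-\Phi_0-\sum_j\sum_{a<b}\theta_{ab}n_{j,a}n_{j,b}$ and restore $\gamma_a$. We obtain
$$
A_{j,a}=\gamma_a+\sum_{b\ne a}\theta_{ab}\,(n_{j,b}+n_{j+1,b})+\nabla\Phi . \tag{3.2}
$$
Without the last term this is Kundu's twisted model $H_\theta$. The identity (3.2) is local, so it holds on long rings as well. We have proved:

**Proposition 3.** *Every flat model is $H=e^{i\Phi}H_\theta e^{-i\Phi}$, with $\Phi$ a translation invariant finite-range function of the densities.*

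Removability of closed phases is due to [2]. The finite-range form (3.2) is close to the decomposition of closed local forms in [11].

Suppose $V$ is the Hubbard interaction, or a sum of XXZ interactions within the chains. Then $H_\theta$ has commuting transfer matrices $\tau(\mu)$ [4, 12]. The operators $e^{i\Phi}\tau(\mu)e^{-i\Phi}$ commute with each other and with $H$. The conserved operators they generate remain local, because the terms of $\Phi$ commute and have finite range.

## 4. Scattering of a fast particle

From now on $k\ge2$. We treat the two commuting pairs $(\mathcal H,\mathcal Q)=(H,Q)$ and $(K,Q^+)$ together, writing $\mathcal H=K+\epsilon(V+K^\dagger)$ with $\epsilon=1$ or $0$. In this section $q_a$ is the one-particle part of $\mathcal Q$.

### 4.1 The incoming wave

Fix a sector, and let $L$ be the leftmost particle of chain $a$. A prime denotes removal of $L$, and $x$ is a configuration without $L$. We seek a formal series
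$$
\Psi(y;x)=z^{-y_L}\sum_{m\ge0}z^{-m}\Psi_m(y;x),\qquad \mathcal H\Psi=\Psi\,(z+\epsilon z^{-1}+\mathcal H'), \tag{4.1}
$$
with $\Psi_m=\delta_{m0}\delta_{y'x}$ for $y_L$ sufficiently negative.

Let $\mathcal M$ be $\mathcal H$ without the steps of $L$. Let $t_\pm$ be the amplitudes with which $L$ arrives at $y$ by a right or a left step. Then (4.1) reads
$$
\begin{aligned}
\Psi_m(y;x)={}&t_+\Psi_m(y-e_L;x)+(\mathcal M\Psi_{m-1}-\Psi_{m-1}\mathcal H')(y;x)\\
&+\epsilon\,[\,t_-\Psi_{m-2}(y+e_L;x)-\Psi_{m-2}(y;x)\,].
\end{aligned}\tag{4.2}
$$
Induction on $m$ and $y_L$ gives a unique solution, and $\Psi_m=0$ unless $|y'-x|\le m$.

The series $\mathcal Q\Psi-\Psi(q_a(z)+\mathcal Q')$ obeys the same equation, and each of its coefficients vanishes for $y_L\to-\infty$. Therefore
$$
\mathcal Q\Psi=\Psi\,(q_a(z)+\mathcal Q'). \tag{4.3}
$$

Call a function $B(y;x)$ *admissible* if it has two properties. It changes by at most 1 when a coordinate other than $y_L$ changes by 1. It decreases by 0, 1 or 2 when $y_L$ increases by 1.

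**Lemma 4.** *Let $\Xi$ obey (4.2) with an added source $S_m$, and vanish for $y_L\to-\infty$. If $B$ is admissible and $S_m=0$ for $m<B$, then $\Xi_m=0$ for $m<B$.*

*Proof.* For $m<B$, every term on the right of (4.2) vanishes by induction on $m$ and $y_L$. ∎

### 4.2 The outgoing wave

Let $R\ne L$ be the rightmost particle of a chain $b$, where $b=a$ is allowed. A double prime denotes removal of $R$. Put $n=y_R$ and
$$
F_n(y'';x)=z^n\Psi(y;x)=\sum_wz^wF_n^w(y'';x).
$$
We call $w=n-y_L-m$ the *weight*. A nonzero coefficient has
$$
w\le x_R-y_L-\sum_{i\ne L,R}|y_i-x_i| . \tag{4.4}
$$
Solving (4.1) for the right step of $R$, whose amplitude is $t_R$, gives
$$
F_n^w=t_RF^w_{n-1}+(\text{terms of weights }w+1,\ w+2\text{ at the same or neighbouring points}). \tag{4.5}
$$
For large $n$, equations (4.1) and (4.3) become
$$
z(F_{n-1}-F_n)+\epsilon z^{-1}(F_{n+1}-F_n)+\mathcal H''F_n-F_n\mathcal H'=0, \tag{4.6}
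$$
$$
\sum_lz^l\,(q_{b,l}F_{n-l}-q_{a,l}F_n)+\mathcal Q''F_n-F_n\mathcal Q'=0. \tag{4.7}
$$
Here and below, "large $n$" may depend on the matrix element and the weight.

**Lemma 5.** *Let $F$ satisfy (4.4), (4.6) and (4.7). Suppose there is a largest weight $w_0$ that does not vanish for large $n$. Then $I=F_n^{w_0}$ is independent of $n$ for large $n$, $\kappa_b=\kappa_a$, and*
$$
k\kappa_a\,(\mathcal H''I-I\mathcal H')=(q_{b,k-1}-q_{a,k-1})\,I . \tag{4.8}
$$

*Proof.* Order $z^{w_0+1}$ of (4.6) shows that $I$ is independent of $n$. Order $z^{w_0}$ gives
$$
F^{w_0-1}_{n-1}-F^{w_0-1}_n=-(\mathcal H''I-I\mathcal H').
$$
Order $z^{w_0+k}$ of (4.7) gives $(\kappa_b-\kappa_a)I=0$. The last two terms of (4.7) do not contribute at order $z^{w_0+k-1}$, because $k\ge2$. Inserting $k$ times the preceding difference at that order gives (4.8). ∎

For $\epsilon=0$ the right side of (4.8) is zero.

### 4.3 Two interacting chains

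Let $\epsilon=1$, and let the chains $a\ne b$ have a marked bond or $V_{ab}\neq0$. Put the phases $\lambda_r$ on the $b$-steps. Shift chain $b$ so that $\lambda_r=1$ and $V_{ab}(r)=0$ for $r<0$, while
$$
u=\lambda_0-1,\qquad v=V_{ab}(0)
$$
are not both zero.

In the two-particle sector write $\Psi=z^{-y_L}\delta_{y_Rx_R}+\Xi$. The source of $\Xi$ is confined to $m=1$ and $y_L\ge y_R$. Lemma 4 with $B=y_R-y_L+1$ shows that the weights of $\Xi$ are at most $-1$.

The sources of weight $-1$ lie at $y_L=y_R$. They equal $u$ for $x_R=y_R-1$ and $v$ for $x_R=y_R$. Later steps of $R$ carry no phase. By (4.5), for all $n\ge x_R+2$ the top coefficient is
$$
I_1=uT+v\ne0 . \tag{4.9}
$$
Lemma 5 gives $\kappa_b=\kappa_a$. Since $I_1$ commutes with $T+T^{-1}$, it also gives $q_{b,k-1}=q_{a,k-1}$. The right side of (4.8) therefore vanishes for this pair of chains in every sector.

## 5. Vanishing of the flux

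We now prove the following.

**Theorem 6.** *Let $Q$ be a local conserved operator of (2.1) of order $k\ge2$. Let $a$ be a chain with $q_{a,k}\neq0$ or $q_{a,-k}\ne0$. Unless $a$ belongs to a resonant pair, no plaquette touching $a$ carries flux.*

Replacing $Q$ by $Q^\dagger$ if necessary, we assume $\kappa_a\neq0$.

Sects. 5.1 and 5.3 use $\epsilon=0$. In that case $\Psi(y;x)$ is a monomial in $z$, supported on $y'\ge x$ componentwise, and its weight is $w=\sum x-\sum y''$. We may set $z=1$, so that
$$
\Psi=K\Psi-\Psi K'. \tag{5.1}
$$
This recursion only lowers coordinates of $y$ and raises coordinates of $x$.

### 5.1 Two particles on one chain

Suppose chain $a$ has a marked bond. Let $(D,D+1)$ be the outermost one, with $D\ge1$, and put $u_D=\lambda_D-1$. Put the two-particle phases on the right particle. Consider the particles $0,\dots,N$ of this chain, with $L=0$ and $R=N$.

If $x_{i+1}>y_i+\rho$, then (5.1) never brings the particles beyond $i$ into contact with the others. Hence $\Psi$ acts on them as the identity. For large $n$ a nonzero element therefore has $x_{i+1}-y_i\le\rho$ for every $i$. So the weights are bounded above, and at a fixed weight all these differences are bounded.

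For $N=1$ put $d=x_1-y_0$. If $d>D$, then $\Psi=\delta_{y_1x_1}$. If $d=D$, then (5.1) gives $\Psi=u_D$ for all $y_1>x_1$. For any $d$ and large $n$,
$$
\Psi(y_0,n;x_1)=\Psi(y_0,n-1;x_1)+\Psi(y_0-1,n;x_1)-\Psi(y_0,n;x_1+1).
$$
By descending induction on $d$ and translation invariance, the last two terms cancel. Thus $\Psi$ is eventually equal to a constant $\sigma(d)$, with $\sigma(D)=u_D$ and $\sigma(d)=0$ for $d>D$.

For $N\ge2$, at a fixed weight and for sufficiently large $x_2-x_1$, we have
$$
F(y_0,y_1,\dots;x_1,x_2,\dots)=\sigma(x_1-y_0)\,F(y_1,\dots;x_2,\dots). \tag{5.2}
$$
To see this, note that only finitely many pairs $(y_0,x_1)$ contribute to the recursion while $y_1$ is far to their right. Choose a site $n_0$ from which on the two-particle wave equals $\sigma$ for all these pairs, and let $x_2>n_0+\rho$. The waves on the two sides of (5.2) then agree at $y_1=n_0$. For $y_1>n_0$ they obey the same recursion, because the steps of $y_0$ and $x_1$ cancel.

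We claim that the top weight is $ND$ and that
$$
I=u_D^N\prod_{i=1}^N\delta(y_{i-1},x_i-D). \tag{5.3}
$$
This holds for $N=1$; assume it for $N-1$. By (5.2), for large $x_2-x_1$ no weight above $ND$ occurs and (5.3) holds. The top coefficient commutes with $K$ by Lemma 5, and so does the translation in (5.3).

Now apply Lemma 1 with $p=1$, $\xi=x_2$ and $\eta=y_1$. It shows that a kernel of bounded range which commutes with $K$ and vanishes for large $x_2-x_1$ is zero. This excludes a higher top weight, and then proves (5.3) everywhere.

Finally take $x_i=iD$ for $1\le i\le N$ and $y_i=iD$ for $0\le i<N$. By (5.3) this element equals $u_D^N\ne0$. But the particles $1,\dots,N-1$ do not move in it. The recursion involves only $L$, at sites $\le0$, and $R$, at sites $\ge ND$. For large $N$ neither affects the phases of the other, so $\Psi$ is proportional to $\delta_{y_Nx_N}$ and the element vanishes.

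This contradiction shows that *chain $a$ has no marked bond with itself.*

### 5.2 Two particles on different chains

Suppose $a$ and $b\ne a$ have a marked bond, and use the conventions of Sect. 4.3 with $\epsilon=1$. Since $\kappa_b=\kappa_a$, Sect. 5.1 applies to both chains. We gauge away the two-particle phases within each of them.

We describe a translation invariant kernel between two-particle sectors by a matrix in the relative coordinates. Its entries are summed over the displacement $\Delta$ of a reference particle, with the factor $P^\Delta$. The reference is the $b$-particle in the $ab$ sector and the left particle in the $aa$ sector.

**Step 1. Adjacent bonds are not both marked.** In the $ab$ sector the element of $H$ from $r$ to $r+1$ is $\beta_r=1+\bar\lambda_rP^{-1}$. Let $d_r$ be the element of $Q$ from $r$ to $r+k$, which is its outermost diagonal by Lemma 2. Commutation gives $d_{r+1}\beta_r=\beta_{r+k}d_r$. Using the value at large $r$, we find
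$$
d_r=(\kappa_a+q_{b,-k}P^{-k})\prod_{l=r}^{r+k-1}\frac{1+\bar\lambda_lP^{-1}}{1+P^{-1}} .
$$
This must be a Laurent polynomial. The first factor has at most a simple zero at $P=-1$, and each marked bond contributes a pole there. Since $k\ge2$, two adjacent marked bonds are impossible.

**Step 2. A bound on the weights.** Take two particles on $a$ and one on $b$. The coordinates are $y_1=y_L$, $y_2$, $y_b=n$, $x_2$ and $x_b$. The letter $C$ denotes constants.

Without the $b$-particle the wave is $\Psi^{aa}=z^{-y_1}\delta_{y_2x_2}+\Xi^{aa}$. The source of $\Xi^{aa}$ requires $y_1,y_2,x_2$ to be close together. Three applications of Lemma 4 show that $\Xi^{aa}_m\ne0$ requires
$$
m\ge\max\{y_2-y_1,\ x_2-y_1,\ y_2+x_2-2y_1\}-C. \tag{5.4}
$$
Now write $\Psi=\Psi^{aa}\delta_{y_bx_b}+\Xi$, and consider the admissible function
$$
B=y_b-y_1+B_1,\qquad B_1=\min\{(\min(x_2,x_b)-y_1)_+,\ |x_2-x_b|\}.
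$$
The source of $\Xi$ requires $|y_b-x_b|\le1$ and the $b$-particle to be close to $y_1$, $y_2$ or $x_2$. In these three cases, respectively,
$$
B\le C,\qquad B\le y_2-y_1+(x_2-y_1)_++C,\qquad B\le x_2-y_1+C.
$$
The part $z^{-y_1}\delta_{y_2x_2}$ of $\Psi^{aa}$ contributes only in the first case, since otherwise its left and right contributions cancel. By (5.4), the source therefore vanishes for $m<B-C$. Lemma 4 gives
$$
w\le C-B_1\qquad(n\ne x_b). \tag{5.5}
$$
Put $r=x_2-x_b$. The weights are bounded above. Moreover, at a fixed weight and for large $|r|$, (4.4) and (5.5) leave only finitely many $y''$ for each $x$.

**Step 3. The form at large positive $r$.** For weights $w\ge-1$ and large $r$, the differences $y_1-x_b$ and $y_2-x_2$ are bounded. At $n=x_b+2$ only bounded orders $m$ then occur. At these orders the second $a$-particle is out of reach in (4.2), so the wave is that of Sect. 4.3 times $\delta_{y_2x_2}$.

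Continue to larger $n$ with (4.5), descending in $w$ from the bound (5.5). No weight above $-1$ appears. The weight $-1$ acquires only the phase $\Lambda=\prod_r\lambda_r$ of passing the second $a$-particle. Thus, for large $r$ and $n$,
$$
F_n^{-1}=\Lambda\,I_1\,\delta_{y_2x_2}. \tag{5.6}
$$

**Step 4. The intertwining relation.** By Lemma 5 and Sect. 4.3, the top coefficient obeys $H''I=IH'$. Put $g=y_2-y_1$. By (4.4), the entries $I(g,r)$ are formal Laurent series in $P^{-1}$. The intertwining relation is a three-term recursion in $r$, which determines $I$ from its columns at large $r$.

By Step 3 the top weight is therefore $-1$. Each column has finitely many nonzero entries, and they are rational in $P$. By Step 2 they are Laurent polynomials for large $|r|$ of either sign.

Define polynomials $\chi(g)$ in $E$, of degree $g-1$, by $\chi(0)=0$, $\chi(1)=1$ and
$$
(1+P^{-1})\chi(g+1)+(1+P)\chi(g-1)=(E-V_{aa}(g))\chi(g). \tag{5.7}
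$$
Then $\psi(r)=\Lambda^{-1}\sum_g\chi(g)I(g,r)$ satisfies
$$
(1+\bar\lambda_rP^{-1})\psi(r+1)+(1+\lambda_{r-1}P)\psi(r-1)=(E-V_{ab}(r))\psi(r), \tag{5.8}
$$
$$
\psi(r)=uP\chi(r-1)+v\chi(r)\qquad\text{for large }r. \tag{5.9}
$$

Let $(s,s+1)$ be the rightmost marked bond, so that $s\ge0$, and put $P_0=-1/\lambda_s\ne-1$. For large $|r|$, $\psi(r)$ is regular at $P_0$. If some $\psi(r)$ had a pole there, the coefficients of the highest pole would solve (5.8) and have finite support. They are polynomials in $E$, and an entry of largest degree shows that this is impossible.

We may therefore set $P=P_0$. The term $\psi(s)$ then drops out of (5.8) at $r=s+1$. For $r>s$, $\psi(r)$ is $\psi(s+1)$ times a polynomial of degree $r-s-1$. Comparison with (5.9) gives
$$
\deg\psi(s+1)=s\ \text{ if }v\ne0,\qquad \deg\psi(s+1)=s-1\ \text{ if }v=0 .
$$

At a zero $E_0$ of $\psi(s+1)$, the right side of (5.9) vanishes for all large $r$. Since $\chi$ never vanishes at two consecutive sites, this requires $uv\ne0$. Then $\chi$ is eventually geometric with ratio $-uP_0/v$, which determines $E_0$. The zero is simple. Otherwise $\partial_E\chi$ would be eventually geometric with the same ratio, and differentiating (5.7) would give $\chi=0$ at large $g$. Hence $\deg\psi(s+1)\le1$, with equality only if $uv\ne0$.

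If $v=0$, it follows that $s=1$ and $u\ne0$, which Step 1 excludes. So $v\ne0$. The value $s=1$ again requires $u\neq0$ and is excluded. Thus $s=0$, and there is exactly one marked bond. Exchanging $a$ and $b$ reverses $r$, and shows that $V_{ab}(r)=0$ also for $r>1$.

Let $\tilde\chi$ be the solution of (5.7) without $V_{aa}$, on all integers, that agrees with $\chi$ at large $g$. Then (5.9) holds with $\tilde\chi$ for all $r\ge1$, and (5.8) at $r=1$ becomes
$$
(1+P_0)\,[\,uP_0\tilde\chi(-1)+v\tilde\chi(0)\,]=V_{ab}(1)\,\psi(1). \tag{5.10}
$$
The right side does not depend on $E$. If $V_{aa}$ had an outermost nonzero value at $g_*\ge1$, then $\tilde\chi(-1)$ and $\tilde\chi(0)$ would have degrees $2g_*-1$ and $2g_*-2$, contradicting (5.10). So $V_{aa}=0$, and likewise $V_{bb}=0$.

Now $\tilde\chi(0)=0$, $\tilde\chi(-1)=-1/P_0$ and $\psi(1)=v$, so (5.10) reads $V_{ab}(0)V_{ab}(1)=|1-\lambda_0|^2$. We conclude that *the chains $a$ and $b$ form a resonant pair.*

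### 5.3 Three or more particles

We may now assume that no two-particle plaquette touching $a$ carries flux. Suppose some plaquette touching $a$ does. Take a sector with the least particle number $N\ge3$ in which this happens. Let $R$ be the rightmost particle of another chain if one is occupied, and of chain $a$ otherwise. We use $\epsilon=0$.

In each sector, choose the gauge that removes the phase accumulated when the $a$-particles are brought in from $-\infty$, rightmost first, with the other particles fixed. This gauge reduces to that of the smaller sector when $L$ is far left or $R$ is far right. The equations of Sect. 4 therefore keep their form.

In this gauge the steps of $L$ have amplitude 1. The amplitude of any other step changes by a plaquette factor when $L$ moves. In sectors with fewer than $N$ particles it follows, by induction on $N_a$, that all $a$-steps have amplitude 1 and the other steps do not depend on chain $a$.

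Let $K_0$ have these amplitudes in our sector, and write $K=K_0+W$. Then $W\ne0$, and $W$ contains no step of $L$. If $W$ contains a step from a configuration $\zeta$, then moving $L$ some distance to the left in $\zeta$, possibly zero, reaches a plaquette with flux. By minimality of $N$, that configuration has bounded diameter.

The wave of $K_0$ is the kernel of a free-fermion creation operator:
$$
\Psi^0(y;x)=\sum_{l\ge0}(-1)^l\,\delta(y\text{ without its }l\text{th }a\text{-particle},\,x),
$$
where $L$ has $l=0$. Its outgoing part $F^0$ is zero if $R$ is on another chain, and is $\pm$ the identity otherwise. In both cases $F^0$ obeys (4.6) and (4.7). The difference $\Xi=\Psi-\Psi^0$ satisfies
$$
\Xi=K\Xi-\Xi K'+W\Psi^0. \tag{5.11}
$$

If $\Xi(y;x)\ne0$, then $W$ contains a step from some $\zeta$ with $\zeta'\ge x$ and $\zeta\le y$. The diameter bound gives $x_i-y_l\le C$ for all $i,l$. So the weights of $F-F^0$ are bounded above, and at a fixed weight the coordinates of $(y'';x)$ have bounded diameter.

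A nonzero top coefficient would intertwine $K'$ and $K''$ by Lemma 5. Since $N-1\ge2$, Lemma 1 excludes this. Thus $F=F^0$ for large $n$.

We now exhibit an element on which they differ. Choose a particle $i$ that has a step in $W$, taking $i=R$ if possible. Fix the positions of all particles other than $L$ and $R$ as in one such step. Among the steps of $i$ in $W$ with these positions, choose the initial configuration $\zeta$ with $\zeta_L$ least and then $\zeta_R$ greatest. These extrema exist by the diameter bound, since at least one position has been fixed.

Put $x=\zeta'$ and $y''=(\zeta+e_i)''$. The recursion (5.11) for this element meets only one source, $W(\zeta+e_i,\zeta)\ne0$. From there $\Xi$ is carried to large $n$ by the phases of the steps of $R$. Hence $F\ne F^0$, a contradiction. This completes the proof of Theorem 6. ∎

## 6. Classification of the models

Call two distinct chains *linked* if $V_{ab}\ne0$ or if some plaquette touching both carries flux.

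**Theorem 7.** *Let the links of (2.1) connect all chains, and let no pair be resonant. If the model is not flat, every local conserved operator is a linear combination of $1,N_1,\dots,N_M$ and $H$.*

*Proof.* Suppose $k\ge2$. Passing to $Q^\dagger$ if necessary, some $\kappa_a\neq0$. By Theorem 6 no flux touches $a$. A chain $b$ linked to $a$ therefore has $V_{ab}\ne0$, so $\kappa_b=\kappa_a$ by Sect. 4.3. By connectedness the model is flat, a contradiction.

Hence $q_a=\kappa_aT+\kappa_a'T^{-1}+\text{const}$. By Lemma 2, $Q$ consists of single steps and a diagonal part $G$.

Write a right step of $Q$ as $f_i(x)$ times that of $H$, and let $L$ be the leftmost particle of chain $a$. The element of $[H,Q]$ with two steps of $L$ shows that $f_L$ is unchanged when $L$ moves. So $f_L=\kappa_a$. For another particle $i$ of the same chain, the element with steps of $L$ and $i$ shows that $f_i-\kappa_a$ changes only by a phase when $L$ moves. Sending $L$ to $-\infty$ and inducting on $N_a$ gives $f_i=\kappa_a$. The same argument applies to left steps, so
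$$
Q=\sum_i\left(\kappa_{a(i)}T_i+\kappa'_{a(i)}T_i^\dagger\right)+G ,
$$
where $a(i)$ is the chain of particle $i$.

Take a plaquette with flux touching $a$ and $b$, possibly with $a=b$. The four elements of $[H,Q]$ between its opposite corners give $\kappa_a=\kappa_b=\kappa'_a=\kappa_b'$.

The one-step elements of $[H,Q]$ give $\nabla_iG=\kappa_{a(i)}\nabla_iV=\kappa'_{a(i)}\nabla_iV$. If $V_{ab}\ne0$, a mixed second difference of $V$ is nonzero in the $ab$ sector, and the same four coefficients agree.

By connectedness all the coefficients have one value $\kappa$. The one-particle part of $Q-\kappa H$ is then constant on each chain, and Lemma 2(ii) completes the proof. ∎

### 6.1 The Hubbard model with correlated hopping

For $M=2$ and $V=U\sum_jn_{j\uparrow}n_{j\downarrow}$ with $U\ne0$, the two chains are linked and are not resonant. Proposition 3 and Theorem 7 give a complete alternative.

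**Corollary 8.** *For arbitrary translation invariant finite-range phases, exactly one of the following holds.*

1. *The phases have the form (3.2). The model has commuting transfer matrices and an infinite family of local conserved operators.*
2. *Every local conserved operator is a linear combination of $1,N_\uparrow,N_\downarrow$ and $H$.*

For the linear phases $A_{j,a}=\gamma_a+\sum_{b,l}\alpha_{ab}(l)\,n_{j+l,b}$, the flux does not depend on the other particles. The first case then holds exactly when
$$
\alpha_{ab}(-r)+\alpha_{ba}(r+1)\equiv0\pmod{2\pi}
$$
for all $r$ if $a\ne b$, and for all $r\ge1$ if $a=b$. This is the solvability condition of [2].

All finite-range Schulz–Shastry models are therefore integrable, and not only the minimal one obtained in [4]. For example, let $A_{j,\uparrow}=\theta n_{j,\downarrow}$. The choice $A_{j,\downarrow}=-\theta n_{j+1,\uparrow}$ gives the integrable model of Zvyagin et al. in the form derived in [4]. The choice $A_{j,\downarrow}=-\theta n_{j,\uparrow}$ has no higher local conserved operator for any $\theta\notin2\pi\mathbb Z$.

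### 6.2 Spin chains and multi-chain models

For $M=1$ there is no resonant pair. A spin-½ chain of the form (2.1) with any flux thus has only the trivial local conserved operators, whatever the finite-range interaction $V$.

Now take any number of XXZ chains coupled through phases, so that again no pair is resonant. If the model is flat, it is integrable by Sect. 3.2. If flux links all the chains, Theorem 7 applies. That theorem also covers arbitrary on-site interchain interactions, and arbitrary interactions among three or more particles.

## 7. Concluding remarks

For the Hubbard chain with translation invariant finite-range hopping phases, three properties coincide: closedness of the phases, existence of commuting transfer matrices generating local conserved operators, and existence of one higher local conserved operator. Up to finite-range diagonal unitaries, Kundu's twist exhausts the integrable cases. For any number of connected chains without a resonant pair, flux leaves only the trivial local conserved operators, and no finite-range density interaction can change this.

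We have not decided the integrability of models containing a resonant pair (3.1). Our results also do not cover site dependent phases, density dependent hopping moduli, the $t$–$J$ constraint, or conserved operators that are quasi-local or change particle numbers. The construction of Sect. 4 uses little of the special form of (2.1), and may be useful in some of these cases.
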